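\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\genvert[2]{\genfrac{|}{|}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{frontmatter}
\title{Triangular recurrences, nonnegative number triangles, and the classification of their limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A number triangle of Graham--Knuth--Patashnik (GKP) type depends on six parameters. If its elements are nonnegative, each row defines a probability distribution. The limiting behavior of this distribution is determined for every such triangle. No sign condition is placed on the parameters, and the weights in the recurrence may be negative. The limit is normal or discrete, except on one hyperplane in parameter space, where nonnegativity forces the triangle to describe a balanced P\'olya urn. Which case occurs is decided by explicit algebraic conditions. This solves an open problem of Hitczenko. In the generic case the mean and variance are linear in the row index, with coefficients given by a single incomplete beta integral, and an asymptotic formula for the individual elements is obtained. The proofs require no closed form for the generating function. They show that nonnegativity confines the analysis to one real characteristic curve.
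\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Notation}

A GKP triangle is an array $\genvert nk$, $0\le k\le n<\infty$, generated from $\genvert00=1$ by
\begin{equation}\label{eq:gkp}
\genvert{n+1}{k+1}=[\alpha n+\beta(k+1)+\gamma]\genvert{n}{k+1}+[\alpha'n+\beta'k+\gamma']\genvert nk ,
\end{equation}
where elements outside the array are zero. Problem~6.94 of Graham, Knuth, and Patashnik~\cite{GKP} asks for a general theory of these arrays. The parameters are normalized here as in Maier~\cite{Maier}, and are real. The numbers $\alpha n+\beta k+\gamma$ and $\alpha'n+\beta'k+\gamma'$ will be called the \emph{level weight} and the \emph{rise weight} at $(n,k)$. The row polynomials and the exponential generating function (EGF) are
\[
G_n(t)=\sum_{k=0}^n\genvert nk t^k,\qquad G(t,z)=\sum_{n\ge0}G_n(t)\frac{z^n}{n!}.
\]

A triangle is \emph{nonnegative} if all its elements are nonnegative and no row vanishes identically. This is exactly what is needed for
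\[
\mathbb P(X_n=k)=\genvert nk\Big/G_n(1)
\]
to define a random variable $X_n$ for each $n$. The triangle is \emph{trivial} if $X_n=0$ for all $n$, or $X_n=n$ for all $n$; that is, if $\alpha'=\gamma'=0$ or $\alpha+\beta=\gamma=0$. It is \emph{balanced} if $\beta+\beta'=0$.

Three kinds of limit will occur. The limit is
\begin{itemize}
\item \emph{normal}, on the scale $\tau_n^2\to\infty$, if for suitable constants $m_n$ the law of $(X_n-m_n)/\tau_n$ tends to the standard normal law;
\item \emph{discrete}, if for some $m\in\{0,\frac12,1\}$ the law of $X_n-mn$ converges along the even $n$ and along the odd $n$ (possibly to a point mass);
\item of \emph{urn type}, with exponent $\sigma>0$, if the law of $(X_n-\E X_n)/n^\sigma$ tends to one that is neither normal nor a point mass.
\end{itemize}

\subsection{Context and overview}

Much of the work on Problem~6.94 has sought exact solutions. The method of characteristics expresses the EGF through the inverse of a hypergeometric integral \cite{Wilf,BSV,Maier}. Closed forms and explicit sums are known in special parametric cases~\cite{Spivey,Maier}, among them the generalized Stirling, Eulerian, Narayana, and secant--tangent triangles of~\cite{Maier}. For general parameters the implicit solution does not reveal how large the elements are, or how the mass of a row is distributed.

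Answers to these questions have been confined to parts of the parameter space. Classical cases go back to Harper~\cite{Harper} and Bender~\cite{Bender}. When the triangle is balanced and its weights are nonnegative, $X_n$ counts the draws of one color from a P\'olya urn, and its limits are known \cite{Freedman,FGP,Janson04,Janson06}. Hwang, Chern, and Duh~\cite{HCD} developed an extensive theory for a class of recurrences whose GKP members are balanced. The closest work is that of Hitczenko~\cite{Hitczenko}. He found the limit laws when $\alpha'=0$ and the other five parameters are nonnegative, and also in the cases $\beta=\beta'=0$ and $\alpha=\beta=0$. In all of these the EGF is elementary. He posed the remaining cases as an open problem.

This paper determines the limit for every nonnegative triangle. The result is Theorem~\ref{thm:main}, which is displayed in Table~\ref{tab:1}. Reflecting the rows reverses the sign of $\beta+\beta'$ and interchanges $\alpha'$ with $\alpha+\beta$, so the table covers all cases. The balanced limit laws, and those of case (U2) with $\alpha\ge0$, are essentially known. What is new is the treatment of general unbalanced triangles, and the proof that the list is exhaustive.

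\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
 & condition & limit\\ \hline
\multicolumn{3}{@{}l}{$\beta+\beta'>0$:}\\
(U1) & $\alpha+\beta=0$; or $\beta'<0$, $\alpha'(\alpha\beta'-\alpha'\beta)=0$ & discrete\\
(U2) & $\alpha'=\beta'=0$, $\alpha+\beta\ne0$ & normal, $\tau_n^2=o(n)$\\
(U3) & all other cases & normal, $\tau_n^2=vn$\\ \hline
\multicolumn{3}{@{}l}{$\beta+\beta'=0$ and $\alpha'\le\alpha+\beta$:}\\
(B1) & $\beta'<0$, $\alpha'(\alpha+\alpha')=0$ & discrete\\
(B2) & $\alpha'=\beta'=0$, $\alpha>0$ & normal, $\tau_n^2\asymp\log n$\\
(B3) & $\beta'>0$; and $\alpha'=0$ or $2\beta'>\alpha+\alpha'$ & urn type, $\sigma=\beta'/(\alpha+\alpha')$\\
(B4) & $\beta'>0$, $\alpha'>0$, $2\beta'=\alpha+\alpha'$ & normal, $\tau_n^2\asymp n\log n$\\
(B5) & all other cases & normal, $\tau_n^2\asymp n$
\end{tabular}
\caption{The limit laws of the nontrivial nonnegative GKP triangles, up to reflection.}\label{tab:1}
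\end{table}

Case (U3) is the generic one. If $\beta\beta'\ne0$, put
\begin{equation}\label{eq:rho}
\rho=(\beta+\beta')^{\alpha'/\beta'-\alpha/\beta}\int_1^{s_*}s^{-\alpha/\beta-1}(\beta+\beta's)^{\alpha/\beta-\alpha'/\beta'-1}\,\dd s,
\end{equation}
where $s_*=-\beta/\beta'$ if $\beta'<0$, and $s_*=\infty$ otherwise. Then $(X_n-\mu n)/\sqrt{vn}$ is asymptotically standard normal, with
\begin{equation}\label{eq:muv}
\mu=\frac{1/\rho-\alpha-\alpha'}{\beta+\beta'},\qquad
v=\frac{\mu/\rho-\alpha'-\mu\beta'}{\beta+\beta'}>0 .
\end{equation}
The same integral yields an asymptotic formula for the elements themselves (Theorem~\ref{thm:local}).

The hypothesis concerns the elements and not the weights. A nonnegative triangle can have negative weights at positions where its elements are positive (Example~\ref{ex:signed}), so there need be no underlying stochastic process. No explicit description of the set of nonnegative triangles is claimed, and none is needed.

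The main step is a use of nonnegativity. Each $G_n(t)$ is, up to explicit factors, the $n$'th derivative of a single function $f$ at a point that moves with $t$. Since the time of P\'olya~\cite{Polya} it has been understood that such derivatives are governed by the nearest singularity. The singularities of $f$ can be numerous and hard to locate. But the Taylor coefficients of $f$ are positive at every point of a real interval, and this leaves only one dominant singularity. It is found by following a real characteristic curve to its end.

Section~\ref{sec:gf} sets up this argument. Sections~\ref{sec:unb} and~\ref{sec:stirling} treat unbalanced triangles, and Section~\ref{sec:bal} treats balanced ones. The classification is assembled in Section~\ref{sec:class}, with examples. Individual elements are the subject of Section~\ref{sec:local}.

\section{Generating functions}\label{sec:gf}

Put $\cA(t)=\alpha+\alpha't$, $\cB(t)=t(\beta+\beta't)$, and $\cC(t)=\gamma+\gamma't$. Then (\ref{eq:gkp}) is equivalent to
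\begin{equation}\label{eq:diffrec}
G_{n+1}=(n\cA+\cC)G_n+\cB G_n',\qquad G_0=1 .
\end{equation}
The following operations, all found in~\cite{Maier}, are checked at once from (\ref{eq:diffrec}). Each preserves nonnegativity.
\begin{itemize}
\item \emph{Tilting.} For $t>0$, the triangle $t^k\genvert nk$ has parameters $(\alpha,\beta,\gamma;t\alpha',t\beta',t\gamma')$.
\item \emph{Reflection.} The triangle $\genvert n{n-k}$ has parameters $(\alpha'+\beta',-\beta',\gamma';\alpha+\beta,-\beta,\gamma)$.
\item \emph{Trimming.} If $\gamma'=0<\gamma$, the polynomials $G_{n+1}/\gamma$ satisfy (\ref{eq:diffrec}) with $(\gamma,\gamma')$ replaced by $(\alpha+\gamma,\alpha')$. If $\gamma=0<\gamma'$, the polynomials $G_{n+1}/(\gamma't)$ satisfy it with $(\gamma,\gamma')$ replaced by $(\alpha+\beta,\alpha'+\beta'+\gamma')$.
\end{itemize}

The next lemma is a form of the method of characteristics.

\begin{lemma}\label{lem:flow}
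Let $t_0\in\mathbb C$, and let $s,p,f$ be the solution near $z=0$ of
\begin{equation}\label{eq:flow}
s'=p\,\cB(s),\qquad p'=p^2\cA(s),\qquad f'=p\,\cC(s)f,
\end{equation}
with $(s,p,f)=(t_0,1,1)$ at $z=0$. Then
\begin{equation}\label{eq:fn}
f^{(n)}=p^n\,G_n(s)\,f,
\end{equation}
so that $f(z)=G(t_0,z)$. If $\cB(t_0)\ne0$, let $\psi$ be the local inverse of $s$, and let $N=1/(p\circ\psi)$. For $t$ near $t_0$,
\begin{equation}\label{eq:Gn}
G_n(t)=N(t)^n\,\frac{f^{(n)}(\psi(t))}{f(\psi(t))},\qquad \psi'=\frac N{\cB},\qquad \frac{N'}N=-\frac{\cA}{\cB}.
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $p^nG_n(s)f$ is $p^{n+1}[(n\cA+\cC)G_n+\cB G_n'](s)f$. Hence (\ref{eq:fn}) follows from (\ref{eq:diffrec}) by induction. Setting $z=\psi(t)$ gives (\ref{eq:Gn}).
\end{proof}

Unless otherwise stated, $t_0=1$. Recall Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence is singular at the rightmost point of its circle of convergence.

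\begin{lemma}\label{lem:disk}
Let the triangle be nonnegative, and let $f$ continue analytically along $[0,\rho)$, where $0<\rho\le\infty$. There is a $\delta>0$ such that $f^{(n)}(-\delta)>0$ for all $n$, and $f$ is analytic in the disk $|z+\delta|<\rho+\delta$. If $\rho=\infty$, then $f$ is entire and grows faster than any polynomial on the positive axis.
\end{lemma}
\begin{proof}
Choose $\delta$ so that $s,p,f$ are analytic and positive on $[-\delta,0]$. Every $G_n$ is positive on $(0,\infty)$, so (\ref{eq:fn}) gives $f^{(n)}(-\delta)>0$. Now apply Pringsheim's theorem to the Taylor series at $-\delta$.
\end{proof}

For finite $\rho$, this disk contains all of the closed disk $|z|\le\rho$ except the point $\rho$. No other point can therefore be a dominant singularity.

\section{Unbalanced triangles}\label{sec:unb}

In this section the triangle is nonnegative and nontrivial, $\beta+\beta'>0$, and $(\alpha',\beta')\ne(0,0)$. It may be assumed that $\gamma'>0$. Indeed, if $\gamma'=0$ then $\gamma>0$ and $\genvert21=\alpha'\gamma$, so that $\alpha'>0$. Trimming then produces a triangle with $\gamma'>0$ and the same $\alpha,\beta,\alpha',\beta'$, and merely shifts the row index.

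\subsection{The end of the characteristic}

As $z$ increases from zero, $s$ increases from $1$ toward $s_*$, which is $-\beta/\beta'$ if $\beta'<0$ and is $\infty$ otherwise. With $s$ as the independent variable, (\ref{eq:flow}) is solved by
\begin{equation}\label{eq:quad}
p=\exp\int_1^s\frac{\cA}{\cB},\qquad f=\exp\int_1^s\frac{\cC}{\cB},\qquad z=\int_1^s\frac1{p\,\cB}.
\end{equation}
Let $\rho\in(0,\infty]$ be the limit of $z$ as $s\to s_*$. If $\beta\beta'\neq0$, this is (\ref{eq:rho}). Lemma~\ref{lem:disk} applies with this $\rho$. When $\beta'\ne0$, define
\begin{equation}\label{eq:rg}
(r,g)=\begin{cases}
(\alpha/\beta-\alpha'/\beta',\ -\cC(s_*)/\beta),&\beta'<0,\\
(1+\alpha'/\beta',\ -\gamma'/\beta'),&\beta'>0 .
\end{cases}
\end{equation}
These are the pairs $(r_1,g_1)$ and $(r_\infty,g_\infty)$ of~\cite{Maier}. In both cases $g<0$; in the first, this is because $\beta>0$ and $\cC=G_1$ is positive on $(0,\infty)$.

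\begin{proposition}\label{prop:end}
Exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] Either $\beta'\neq0$ and $r>0$, or $\beta'=0$ and $\alpha'>0$. Then $\rho<\infty$. With $w=1-z/\rho$, the function $f$ continues to a region $0<|w|<\eta$, $|\arg w|<\pi$, in which
\[
f\sim Kw^{-\theta}\bigl(\log(1/w)\bigr)^\kappa\qquad(w\to0),
\]
for constants $K>0$, $\theta>0$, and real $\kappa$. If $\beta'\ne0$, then $\theta=-g/r$ and $\kappa=0$.
\item[\rm(ii)] $\beta'\ne0$ and $r=0$. Then $\rho=\infty$, and $f$ is a finite real linear combination of exponentials with exponents in an interval $[-\omega,\omega]$, $\omega>0$. The coefficients $a_\pm$ of $e^{\pm\omega z}$ satisfy $|a_-|<a_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\beta'\ne0$. Put $\epsilon=s_*-s$ if $\beta'<0$, and $\epsilon=1/s$ if $\beta'>0$. By (\ref{eq:quad}),
\[
\dd z=-\epsilon^{r-1}u_1(\epsilon)\,\dd\epsilon,\qquad f=\epsilon^gu_2(\epsilon),
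\]
where $u_1,u_2$ are analytic and positive at $\epsilon=0$.

If $r>0$, then $\rho$ is finite, and $w^{1/r}$ is an analytic function of $\epsilon$ with a simple zero at $0$. Inverting it gives $f=w^{g/r}F(w^{1/r})$, with $F$ analytic and positive at $0$. This is (i).

If $r<0$, then $z\asymp\epsilon^r$ and $f\asymp z^{g/r}$ as $\epsilon\to0$. This contradicts Lemma~\ref{lem:disk}.

If $r=0$, put $\nu=1/u_1(0)$ and $\omega=-g\nu>0$. Now $e^{-\nu z}$ is an analytic function of $\epsilon$ with a simple zero at $0$. So for large $z$, one has $f=e^{\omega z}F(e^{-\nu z})$ with $F$ analytic and positive at $0$. By Lemma~\ref{lem:disk}, $e^{-\omega z}f(z)$ is entire. It has period $2\pi i/\nu$, and therefore $F$ is entire. Since the Taylor coefficients of $f$ are positive, $|f(z)|\le f(|z|)=O(e^{\omega|z|})$. Hence $F(y)=O(|y|^{2\omega/\nu})$ as $y\to\infty$, and $F$ is a polynomial of degree at most $2\omega/\nu$. It follows that for some $q<1$,
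\begin{equation}\label{eq:expoly}
f^{(n)}(z)=\omega^n\bigl[a_+e^{\omega z}+(-1)^na_-e^{-\omega z}+O(q^n)\bigr]
\end{equation}
locally uniformly in $z$, with $a_+=F(0)>0$. Positivity at $z=-\delta$, for both parities of $n$, gives $|a_-|\le a_+e^{-2\omega\delta}$. This is (ii).

Suppose finally that $\beta'=0$, so that $\beta>0$ and $\alpha'\ne0$. Put $c=\alpha'/\beta$ and $h=1+\alpha/\beta$. Then
\[
\dd z=\beta^{-1}s^{-h}e^{-c(s-1)}\dd s,\qquad f=s^{\gamma/\beta}e^{\gamma'(s-1)/\beta}.
\]
If $c<0$, then $\rho=\infty$ and $f$ has polynomial growth in $z$, which is again impossible. If $c>0$, then $\rho<\infty$, and integration by parts along horizontal rays gives
\[
w=\mathrm{const}\times s^{-h}e^{-cs}\bigl(1+O(1/s)\bigr)
\]
uniformly in a right half-plane. Thus $\log(1/w)=cs+O(\log|s|)$ there. Let $\Lambda$ have large real part, with $|\operatorname{Im}\Lambda|\le\pi$. By Rouch\'e's theorem, the equation $\log(1/w)=\Lambda$ has exactly one solution in the disk $|cs-\Lambda|<|\Lambda|/2$. This solution is analytic in $\Lambda$, is real for real $\Lambda$, and satisfies $s\sim\Lambda/c$. Substituting it in $f$ yields (i), with $\theta=\gamma'/\alpha'$ and $\kappa=\gamma/\beta-h\theta$.
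\end{proof}

\subsection{The limit laws}

The transfer theorem of Flajolet and Odlyzko~\cite{FO} will be used in the following form. A $\Delta$-domain is a set $\{|\zeta|<1+\eta,\ \zeta\ne1,\ |\arg(\zeta-1)|>\phi\}$ with $\eta>0$ and $0<\phi<\pi/2$. If $H$ is analytic in such a domain and $H\sim(1-\zeta)^{-\theta}\bigl(\log\frac1{1-\zeta}\bigr)^\kappa$ as $\zeta\to1$, with $\theta>0$, then
\[
[\zeta^n]H\sim n^{\theta-1}(\log n)^\kappa/\Gamma(\theta).
\]
The conclusion is uniform over any uniformly controlled family: one with a common domain, a uniform equivalence at $1$, and a common bound away from $1$.

Define, with $1/\rho=0$ in case (ii),
\[
B(t)=\frac{N(t)}{1-\psi(t)/\rho}.
\]

\begin{theorem}\label{thm:quasi}
Uniformly for $t$ in a complex neighborhood of $1$,
\begin{equation}\label{eq:quasi}
\E\,t^{X_n}=A_n(t)B(t)^n\bigl(1+o(1)\bigr),
\end{equation}
where $A_n$ is analytic, $A_n(1)=1$, and $A_n$ depends only on the parity of $n$. In case {\rm(i)} of Proposition~{\rm\ref{prop:end}}, $A_n=(1-\psi/\rho)^{-\theta}/f(\psi)$ for all $n$.
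\end{theorem}
\begin{proof}
In case (ii), this follows from (\ref{eq:Gn}) and (\ref{eq:expoly}), since $a_+\pm a_->0$.

In case (i), $f$ is analytic in the union $U$ of the disk of Lemma~\ref{lem:disk} and the slit neighborhood of $\rho$ given by Proposition~\ref{prop:end}. Choose a $\Delta$-domain whose closure, with the point $1$ removed, is mapped into $U$ by $\zeta\mapsto\rho\zeta$. The map $\zeta\mapsto\psi+(\rho-\psi)\zeta$ differs from this one by a rotation and dilation about $\rho$, which is small when $\psi$ is small. It therefore maps the same set into $U$, for all small complex $\psi$. Under it, $w=(1-\psi/\rho)(1-\zeta)$. By the transfer theorem,
\begin{equation}\label{eq:fasy}
\frac{f^{(n)}(\psi)}{n!}\sim\frac{K}{\Gamma(\theta)}\,\rho^{-n}(1-\psi/\rho)^{-n-\theta}\,n^{\theta-1}(\log n)^\kappa
\end{equation}
uniformly in $\psi$. Now use (\ref{eq:Gn}).
\end{proof}

By (\ref{eq:Gn}), the function $B$ satisfies
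\begin{equation}\label{eq:Bode}
(\beta+\beta't)\,\frac{tB'}{B}=\frac B\rho-\alpha-\alpha't,\qquad B(1)=1 .
\end{equation}
Consequently $\log B(e^x)=\mu x+vx^2/2+O(x^3)$, with $\mu,v$ as in (\ref{eq:muv}). It remains to decide when $v>0$. The argument that does this is in the spirit of Marcinkiewicz's theorem~\cite{Marcinkiewicz}.

\begin{theorem}\label{thm:unb}
If condition {\rm(U1)} holds, then $v=0$ and the limit is discrete. Otherwise $v>0$, and $(X_n-\mu n)/\sqrt{vn}$ is asymptotically standard normal.
\end{theorem}
\begin{proof}
Convergence of moment generating functions near the origin implies convergence in law~\cite{Curtiss}. Taking $t=e^{x/\sqrt n}$ in (\ref{eq:quasi}) shows that $(X_n-\mu n)/\sqrt n$ tends in law to a centered normal variable of variance $v\ge0$.

Suppose that $v=0$. Then $B(t)=t^\mu$. For otherwise,
\[
\log B(e^x)=\mu x+cx^j+O(x^{j+1}),\qquad j\ge3,\quad c\in\mathbb R\setminus\{0\}.
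\]
The inequality $|\E\,t^{X_n}|\le\E|t|^{X_n}$ gives $|B(t)|\le B(|t|)$, and so $c\cos j\phi\le c\cos^j\phi$ for every real $\phi$. This is false for $\phi=2\pi/j$ if $c>0$, and for $\phi=\pi/j$ if $c<0$.

By (\ref{eq:quasi}), the law of $X_n-\mu n$ then converges along each parity. Its characteristic function at $2\pi$ equals $e^{-2\pi i\mu n}$, so $2\mu$ is an integer. Since $0\le\mu\le1$, the limit is discrete.

It must be shown that $v=0$ is equivalent to (U1). In case (i), (\ref{eq:quad}) shows that $ps\to\infty$ as $z\to\rho$, and that $p\to\infty$ if $\beta'<0$.

If $\alpha+\beta=0$, then $(ps)'=(\alpha'+\beta')(ps)^2$ by (\ref{eq:flow}). Hence $1/\rho=\alpha'+\beta'$ in case (i). The same is true in case (ii), where $r=0$ forces $\alpha'+\beta'=0$. So $\mu=1$ and $v=0$. If $\beta'<0$ and $\alpha'=0$, then $p'=\alpha p^2$, and in the same way $1/\rho=\alpha$ and $\mu=v=0$. If $\beta'<0$ and $\alpha\beta'=\alpha'\beta$, then $r=0$, so $\mu=-\alpha'/\beta'$ and $v=0$.

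Conversely, let $v=0$. Substituting $B=t^\mu$ in (\ref{eq:Bode}) gives
\[
(\alpha+\mu\beta)+(\alpha'+\mu\beta')t=t^\mu/\rho .
\]
If $\rho<\infty$, either $\mu=1$ and $\alpha+\beta=0$, or $\mu=0$, $\alpha'=0$, and $\alpha=1/\rho$. In the second event $p=1/(1-\alpha z)$ is unbounded on $[0,\rho)$. But (\ref{eq:quad}) shows that $p$ is bounded when $\alpha'=0<\beta'$, so $\beta'<0$. If $\rho=\infty$, then $\alpha=-\mu\beta$ and $\alpha'=-\mu\beta'$. This gives (U1) when $\beta'<0$. When $\beta'>0$, the condition $r=0$ says that $\mu=1$, whence $\alpha+\beta=0$.
\end{proof}

\section{Generalized Stirling triangles}\label{sec:stirling}

One unbalanced case is left: $\alpha'=\beta'=0$ and $\beta>0$, with $\gamma'>0$ by nontriviality. Up to scaling, these are the triangles of Hsu and Shiue~\cite{HS}. For $\alpha\ge0$ and $\gamma\ge\alpha$, the following limits are in~\cite{Hitczenko}. Put $\lambda=\gamma'/\beta$.

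\begin{theorem}\label{thm:stirling}
If $\alpha<0$, then $M=\beta/|\alpha|$ and $\gamma/|\alpha|$ are integers. If $\alpha=-\beta$, then $n-X_n\to\gamma/\beta$ in probability. In all other cases the limit is normal, and the centering and scale satisfy
\[
\begin{array}{lll}
\alpha>0: & m_n\sim\lambda^{\frac\alpha{\alpha+\beta}}(\alpha n/\beta)^{\frac\beta{\alpha+\beta}},\quad & \tau_n^2\sim\alpha m_n/(\alpha+\beta);\\[3pt]
\alpha=0: & m_n\sim n/\log n, & \tau_n^2\sim n/\log^2n;\\[3pt]
\alpha<0: & m_n-n/M\sim\lambda^{1/M}(n/M)^{1-1/M},\quad & \tau_n^2\sim(m_n-n/M)/M .
\end{array}
\]
\end{theorem}
\begin{proof}
Induction on $n$, using (\ref{eq:diffrec}), gives the Dobi\'nski-type formula
\begin{equation}\label{eq:dob}
e^{\lambda t}G_n(t)=\sum_{j\ge0}\frac{(\lambda t)^j}{j!}\prod_{i=0}^{n-1}(\beta j+\gamma+\alpha i).
\end{equation}
The coefficients on the left are nonnegative. If $\alpha<0$, the products for $j=0$ and $j=1$ must therefore acquire a zero factor before they change sign. This proves the integrality claims. If $\alpha=-\beta$ and $c=\gamma/\beta$, then
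\[
\genvert n{n-l}=\binom nl\binom cl\,l!\,\beta^l(\gamma')^{n-l},
\]
and the term $l=c$ dominates as $n\to\infty$.

In the other cases, let $J_n$ be the sum of $X_n$ and an independent Poisson variable of mean $\lambda$. By (\ref{eq:dob}), $\mathbb P(J_n=j)$ is proportional to $\exp\ell_n(j)$, where
\[
\ell_n(x)=x\log\lambda-\log\Gamma(x+1)+\sum_{i<n}\log(\beta x+\gamma+\alpha i).
\]
Here $\ell_n$ is defined on the half-line where $x+1$ and all the factors $\beta x+\gamma+\alpha i$ are positive, and $J_n$ lies in that half-line. The function is concave, since
\begin{equation}\label{eq:ell2}
-\ell_n''(x)=\sum_{i\ge1}(x+i)^{-2}+\sum_{i<n}\bigl(x+(\gamma+\alpha i)/\beta\bigr)^{-2}.
\end{equation}
Let $m_n$ be its maximizer, $d_n$ the distance from $m_n$ to the end of the half-line, and $\tau_n^{-2}=-\ell_n''(m_n)$.

When the distance from $x$ to the end of the half-line tends to infinity, comparison with an integral gives
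\[
\ell_n'(x)=\log\frac\lambda x+\frac\beta\alpha\log\frac{\beta x+\gamma+\alpha n}{\beta x+\gamma}+o(1)\qquad(\alpha\ne0).
\]
For $\alpha=0$, the middle term is replaced by $\beta n/(\beta x+\gamma)$. The stated estimates for $m_n$ follow because $\ell_n'$ is decreasing, and those for $\tau_n$ then follow from (\ref{eq:ell2}). Also $d_n\sim m_n$ if $\alpha\ge0$, and $d_n\sim m_n-n/M$ if $\alpha<0$. In each case $\tau_n\to\infty$ and $\tau_n=o(d_n)$.

By (\ref{eq:ell2}), $\ell_n''(m_n+y)/\ell_n''(m_n)=1+O(|y|/d_n)$ for $|y|\le d_n/2$. Hence $\ell_n(m_n+y\tau_n)-\ell_n(m_n)\to-y^2/2$, locally uniformly in $y$. Concavity bounds the tails by a fixed decaying exponential in $|y|$. So $(J_n-m_n)/\tau_n$ is asymptotically standard normal. The Poisson summand is negligible on the scale $\tau_n$.
\end{proof}

\section{Balanced triangles}\label{sec:bal}

Let the triangle be nonnegative and nontrivial, with $\beta+\beta'=0$. The level and rise weights at $(n,k)$ have the sum
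\[
S_n=Sn+\gamma+\gamma',\qquad S=\alpha+\alpha'.
\]
As $S_n=G_{n+1}(1)/G_n(1)>0$ for every $n$, one has $S\ge0$.

\begin{proposition}\label{prop:urn}
Both weights are nonnegative wherever $\genvert nk>0$. If $\beta'>0$, then $\alpha'\ge0$ and $\alpha+\beta\ge0$.
\end{proposition}
\begin{proof}
In any nonnegative triangle, the rise weight is nonnegative at the last nonzero element of a row, because it is the ratio of the next element along the diagonal to that one. Likewise, the level weight is nonnegative at the first nonzero element. If $\beta'\le0\le\beta$, the rise weight is nonincreasing in $k$ and the level weight is nondecreasing, so the claim follows.

Let $\beta'>0$, and suppose that $\alpha'<0$. Then $\alpha>0$. If $\gamma=0$, then $\genvert21=(\alpha+\beta)\gamma'$, and nontriviality gives $\alpha+\beta>0$. After trimming, it may thus be assumed that $\gamma>0$. The ratios $x_n=\genvert n1/\genvert n0\ge0$ satisfy
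\[
x_{n+1}=\Bigl(1+\frac\beta{\alpha n+\gamma}\Bigr)x_n+\frac{\alpha'n+\gamma'}{\alpha n+\gamma}\le x_n+\frac{\alpha'}\alpha+o(1),
\]
which is impossible. So $\alpha'\ge0$, and by reflection $\alpha+\beta\ge0$. The weights can be written as
\[
\alpha(n-k)+(\alpha+\beta)k+\gamma,\qquad \alpha'(n-k)+(\alpha'+\beta')k+\gamma',
\]
and all six coefficients are nonnegative.
\end{proof}

It follows that $X_n$ can be realized as a Markov chain with $X_0=0$. At time $n$ it increases by one with probability
\[
\pi_n=(\alpha'n+\beta'X_n+\gamma')/S_n,
\]
and otherwise stays fixed. This is a balanced two-color urn. The limits below are those of urn theory \cite{Freedman,FGP,Janson04,Janson06}. The standard martingale proof is included so that all real parameters are covered.

\begin{theorem}\label{thm:bal}
Suppose that $\alpha'\le\alpha+\beta$. Then the limit is as stated in {\rm(B1)--(B5)}. Put $\sigma=\beta'/S$ and $\mu=\alpha'/(S-\beta')$, where these are defined. The scale is
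\[
\tau_n^2=(\gamma'/\alpha)\log n,\qquad \mu(1-\mu)\,n\log n,\qquad \frac{\mu(1-\mu)}{1-2\sigma}\,n
\]
in cases {\rm(B2)}, {\rm(B4)}, and {\r(B5)} respectively. The one exception is $\alpha=\alpha'=\beta'=0$, when $X_n$ is binomial.
\end{theorem}
\begin{proof}
If $\beta'<0$ and $\alpha'=0$, the nondecreasing sequence $X_n$ is bounded by $\gamma'/|\beta'|$, and converges. If $\beta'=\alpha'=0$, the increments are independent, with $\pi_n=\gamma'/S_n$. This gives (B2), or the binomial law if $\alpha=0$.

Suppose that $S=0$ and $\alpha'\ne0$. Proposition~\ref{prop:urn} excludes $\beta'>0$, and the boundedness of $\pi_n$ excludes $\beta'=0$. Thus $\beta'<0$. Boundedness also gives $X_n/n\to\alpha'/|\beta'|$, so $\alpha'>0$. The sequence $\pi_n$ is a homogeneous chain in $[0,1]$. It moves up by $a=\alpha'/S_0$ with probability $1-\pi_n$, and down by $b=(\alpha+\beta)/S_0\ge a$ with probability $\pi_n$. Repeated up-steps from any state must end exactly at $1$, and repeated down-steps exactly at $0$. Applied to the states $1-b$ and $a$, this shows that each of $a,b$ is an integer multiple of the other. So $a=b$, and $\pi_n$ is a finite irreducible chain of period two. As $X_n-n/2=(\gamma'-S_0\pi_n)/|\beta'|$, the limit is discrete. This completes (B1).

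In the remaining cases $S>0$, and $\sigma\le1$ by Proposition~\ref{prop:urn}. Choose $n_0$ so that $1+\beta'/S_i>0$ for $i\ge n_0$, taking $n_0=0$ if $\beta'>0$. Put
\[
u_n=\prod_{i=n_0}^{n-1}(1+\beta'/S_i)\sim\mathrm{const}\times n^\sigma,\qquad M_n=(X_n-\E X_n)/u_n .
\]
Then $M_n$, $n\ge n_0$, is a martingale. Its increments $(X_{n+1}-X_n-\pi_n)/u_{n+1}$ are bounded by $1/u_{n+1}$, and have conditional variance $\pi_n(1-\pi_n)/u_{n+1}^2$.

Suppose that $\alpha'=0<\beta'$. Then $\E X_n+\gamma'/\beta'$ is proportional to $u_n$, so $\E\pi_n=O(n^{\sigma-1})$ and $M_n$ is bounded in $L^2$. Hence $M_n$ converges almost surely and in $L^2$. The limit is bounded below, so it is not normal. It is not constant either. A nontrivial chain can take both kinds of step, and once it has done so both weights are positive.

Suppose now that $\alpha'\ne0$, so that $\sigma<1$. The numbers $y_n=\E X_n-\mu n$ satisfy $y_{n+1}=(1+\beta'/S_n)y_n+O(1/n)$, whence $y_n=o(n)$. Also $\Var X_n=O(u_n^2\sum_{i\le n}u_i^{-2})=o(n^2)$. Therefore $X_n/n$ and $\pi_n$ tend to $\mu$ in $L^2$. It follows that $\alpha'>0$ and $0<\mu\le\frac12$.

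For $\sigma\le\frac12$, the sum of the conditional variances up to time $n$ is asymptotic in probability to $\tau_n^2/u_n^2$, with $\tau_n$ as stated. The increments are uniformly $o(\tau_n/u_n)$. The martingale central limit theorem \cite[Corollary~3.1]{HH} gives (B4) and (B5).

For $\frac12<\sigma<1$, the martingale converges in $L^2$ to a nonconstant limit $W$. Bound the first $L$ increments trivially and the rest by Hoeffding's inequality. With $x\ge1$ and $L=\lceil x^{1/\sigma}\rceil$, this gives
\[
\log\E\,e^{xW}\le x\sum_{i\le L}u_i^{-1}+\frac{x^2}2\sum_{i>L}u_i^{-2}=O(x^{1/\sigma}).
\]
Since $1/\sigma<2$, $W$ is not normal. This completes (B3).
\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Consider any nontrivial nonnegative GKP triangle. After a reflection if necessary, either $\beta+\beta'>0$, or $\beta+\beta'=0$ and $\alpha'\le\alpha+\beta$. The limit of $X_n$ is then as given in Table~{\rm\ref{tab:1}}. In case {\rm(U3)}, the centering is $\mu n$ and the scale is $vn$, where $\mu,v$ are given by {\rm(\ref{eq:muv})} and $\rho$ is the end value of $z$ in {\rm(\ref{eq:quad})}.
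\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:unb}, \ref{thm:stirling}, and~\ref{thm:bal}.
\end{proof}

The type of the limit thus depends only on $\alpha,\beta,\alpha',\beta'$. Among the tilted triangles $t^k\genvert nk$, a limit of urn type can occur only at the single value $t=-\beta/\beta'$.

In~\cite{Hitczenko}, the constant terms of the recurrence are $\gamma-\alpha$ and $\gamma'-\alpha'-\beta'$, and all six parameters are nonnegative. The cases left open there are settled by the following specialization.

\begin{corollary}\label{cor:hit}
Let $\alpha,\beta,\gamma,\beta',\gamma'\ge0$ and $\alpha'>0$, with $\gamma+\gamma'>0$, $\alpha+\beta>0$, and $\beta+\beta'>0$. Then $v>0$, and $(X_n-\mu n)/\sqrt{vn}$ is asymptotically standard normal.
\end{corollary}

\begin{example}
The Ward triangle, which counts phylogenetic trees by internal vertices, has parameters $(0,1,0;1,1,1)$. Here $\rho=2\log2-1$, so $\mu=0.794\ldots$ and $v=0.131\ldots$. The face numbers of the associahedra are, up to sign, generalized Narayana numbers~\cite{Maier}, with $(\alpha,\beta;\alpha',\beta')=(1,2;2,2)$. For them $\rho=3-2\sqrt2$, $\mu=1/\sqrt2$, and $v=\sqrt2/8$. Both results agree with the known ones.
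\end{example}

\begin{example}\label{ex:signed}
Take the parameters $(0,2,1;-1,2,1)$. The rise weight at $(n,0)$ is $1-n$, although $\genvert n0=1$. The step from $G_n$ to $G_{n+1}$ in (\ref{eq:diffrec}) sends $t^j(1+t)^{n-j}$ to
\[
(2j+1)\,t^j(1+t)^{n+1-j}+(n-2j)\,t^{j+1}(1+t)^{n-j}.
\]
By induction, $G_n$ is a nonnegative combination of those $t^j(1+t)^{n-j}$ with $2j\le n$. So the triangle is nonnegative. It belongs to case (U3), with $\rho=\log(1+\sqrt2)/\sqrt2$, $\mu\approx0.651$, and $v\approx0.186$.
\end{example}

\begin{example}
Let $\alpha+\beta=0$, $\beta+\beta'>0$, $\beta'>0$, $\alpha'+\beta'>0$, and $\gamma'>0$. Then $ps=1/(1-z/\rho)$ and $\theta=\gamma'/(\alpha'+\beta')$. Theorem~\ref{thm:quasi} and (\ref{eq:quad}) give
\[
\E\,y^{\,n-X_n}\longrightarrow\Bigl(\frac{\beta y+\beta'}{\beta+\beta'}\Bigr)^{\gamma/\beta}.
\]
The limit law is negative binomial if $\beta<0$, and binomial if $\beta>0$. If $\beta=0$, the expression is understood as a limit, and it is the Poisson law found in~\cite{Hitczenko}.
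\end{example}

\section{Asymptotics of the triangle elements}\label{sec:local}

Let $\rho(t)$, $\mu(t)$, $v(t)$ denote the constants $\rho,\mu,v$ of the triangle tilted by $t$, and put $R(t)=1/\rho(t)$. In case (i) of Proposition~\ref{prop:end}, $\rho(t)$ is the radius of convergence of $G(t,\cdot)$. By (\ref{eq:Gn}), $R(t)=B(t)/\rho$ near $t=1$. So $R$ is analytic, $tR'/R=\mu(t)$, and $t\mu'(t)=v(t)$, and
\begin{equation}\label{eq:Rode}
\mu(t)=\frac{R-\alpha-\alpha't}{\beta+\beta't},\qquad
v(t)=\frac{\mu R-(\alpha'+\mu\beta')t}{\beta+\beta't}.
\end{equation}

\begin{theorem}\label{thm:local}
Let the triangle be nonnegative. Let $I\subset(0,\infty)$ be a compact interval on which the tilted triangles belong to case {\rm(U3)} and have $\rho(t)<\infty$. If $I$ contains the point $t=\beta/\beta'$, assume also that $|\alpha-\alpha't|<R(t)$ there. Then, uniformly for $k/n\in\mu(I)$,
\begin{equation}\label{eq:local}
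\genvert nk\sim\frac{G_n(t)\,t^{-k}}{\sqrt{2\pi v(t)n}},\qquad\text{where }\mu(t)=\frac kn .
\end{equation}
\end{theorem}
\begin{proof}
By compactness and tilting, it suffices to treat $t$ near $1$. Write $\genvert nk$ as a Cauchy integral of $G_n$ over the circle of radius $t$. By Theorem~\ref{thm:quasi} and Laplace's method, a small fixed arc about the positive axis contributes the right side of (\ref{eq:local}). In view of (\ref{eq:fasy}), the rest of the circle is negligible once the following is proved. \emph{For each $t_1\ne1$ with $|t_1|=1$, the function $G$ is analytic and bounded on the product of a neighborhood of $t_1$ and a disk $|z|<\rho'$, with $\rho'>\rho$.}

If $\cB(t_1)=0$, then $t_1=-1$ and $\beta=\beta'$. The solution of (\ref{eq:flow}) starting at $-1$ has $s=-1$ and $p=1/[1-(\alpha-\alpha')z]$. By hypothesis it is analytic on a disk of radius greater than $\rho$. Analytic dependence on the initial condition gives the claim.

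Let $\cB(t_1)\ne0$, and let $f_1,\psi_1,N_1$ be the functions of Lemma~\ref{lem:flow} based at $t_1$. Then
\[
G(t,z)=f_1\bigl(\psi_1(t)+N_1(t)z\bigr)/f_1\bigl(\psi_1(t)\bigr).
\]
So it is enough to show that $f_1$ has radius of convergence greater than $\rho$. By nonnegativity, $G(t,\cdot)$ has radius at least $\rho(|t|)$. Suppose, then, that $f_1$ is singular at a point $z_1$ with $|z_1|=\rho$. For $t$ near $t_1$, this point cannot lie in the disk with center $\psi_1(t)$ and radius $|N_1(t)|\rho(|t|)$. The function
\[
R_1(t)=N_1(t)/(z_1-\psi_1(t))
\]
therefore satisfies $|R_1(t)|\le R(|t|)$, with equality at $t_1$. Expand
\[
\log R_1(t_1e^x)=\log R_1(t_1)+\mu_1x+v_1x^2/2+\dotsb .
\]
Comparing first- and second-order terms gives $\mu_1=\mu$, and
\begin{equation}\label{eq:second}
\re(v_1x^2)\le v\,(\re x)^2\qquad(x\in\mathbb C).
\end{equation}

By (\ref{eq:Gn}), the relations (\ref{eq:Rode}) also hold for $R_1,\mu_1,v_1$ at $t_1$. Put $a=\alpha+\mu\beta$ and $b=\alpha'+\mu\beta'$. Then $R_1(t_1)=a+bt_1$ and $R(1)=a+b$. Their moduli are equal, so $ab=0$. Reflection interchanges $a$ and $b$, and the rest of the argument does not use the sign of $\beta+\beta'$. So it may be assumed that $b=0$. There are three cases.

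If $\beta'=0$, then $\alpha'=0$. By (\ref{eq:flow}), $G(t,\cdot)$ can be singular only at $1/\alpha$. Thus $R$ is constant, contrary to $v>0$.

If $\beta'<0$, the rise weight is nonnegative throughout each row, as in the proof of Proposition~\ref{prop:urn}. Averaging it over a tilted row and letting $n\to\infty$ gives $\alpha'+\beta'\mu(t)\ge0$ for $t$ near $1$. The left side is strictly decreasing in $t$, so $b>0$, a contradiction.

If $\beta'>0$, note that $a=R(1)>0$, and that $\mu>0$ because $\mu(t)$ is nonnegative and strictly increasing. By (\ref{eq:Rode}),
\[
v=\frac{\mu a}{\beta+\beta'},\qquad v_1=\frac{\mu a}{\beta+\beta't_1}\ne0 .
\]
Take $x=1+iy$ in (\ref{eq:second}) and maximize over real $y$. This gives $\re v_1>0$ and $|v_1|^2\le v\re v_1$, that is, $\re(1/v_1)\ge1/v$. Hence $\beta'\re t_1\ge\beta'$, which is false.
\end{proof}

The factor $G_n(t)$ in (\ref{eq:local}) is supplied by (\ref{eq:fasy}). The outcome is especially simple for nonnegative parameters.

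\begin{corollary}
Let $\alpha,\beta,\gamma\ge0$ with $\alpha+\beta>0$, and let $\alpha',\beta',\gamma'>0$. Then $\mu$ maps $(0,\infty)$ bijectively onto $(0,1)$. Uniformly for $k/n$ in a compact subset of $(0,1)$, with $\mu(t)=k/n$ and $\theta=\gamma'/(\alpha'+\beta')$,
\[
\genvert nk\sim\frac{n!\,n^{\theta-3/2}}{\Gamma(\theta)\sqrt{2\pi v(t)}}\;
\frac{\bigl(1+\beta/(\beta't)\bigr)^{[\gamma-\theta(\alpha+\beta)]/\beta}}{[(\alpha'+\beta')t]^{\theta}\;t^k\,\rho(t)^{n+\theta}} .
\]
If $\beta=0$, the numerator of the second fraction is understood as a limit.
\end{corollary}
\begin{proof}
Every tilted triangle is in case (U3), with $r>0$. So $\mu(t)$ is strictly increasing, with values in $(0,1)$. By (\ref{eq:Rode}), $R=a+bt$, where $a=\alpha+\mu\beta>0$ and $b=\alpha'+\mu\beta'>0$. At $t=\beta/\beta'$ one has $\alpha-\alpha't=a-bt$, so Theorem~\ref{thm:local} applies on every compact interval.

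If $\mu(0+)>0$, the relation $tR'/R=\mu$ would give $R\to0$ as $t\to0$, whereas $a$ has a positive limit. If $\mu(\infty)<1$, it would give $R/t\to0$ as $t\to\infty$, whereas $R/t\ge\alpha'$. Hence $\mu$ is onto.

It remains to compute the constant $K$ of Proposition~\ref{prop:end}, for the characteristic that starts at $t$. As $s\to\infty$, the integrals (\ref{eq:quad}) with lower limit $t$ give
\[
\rho(t)-z\sim\frac1{(\alpha'+\beta')ps},\qquad
\frac f{(ps)^\theta}\to t^{-\theta}\exp\Bigl([\gamma-\theta(\alpha+\beta)]\int_t^\infty\frac1{\cB}\Bigr).
\]
The last integral equals $\beta^{-1}\log\bigl(1+\beta/(\beta't)\bigr)$. Substituting the resulting $K$ in (\ref{eq:fasy}) and (\ref{eq:local}) yields the formula.
\end{proof}

\end{document}
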